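\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Gap{{\sf Gap}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\fg{\mathfrak{g}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\title{Lower Bounds on Quantum Words Separation:\\ Do Compact Matrix Semigroups Have\\ Short Almost Identities?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Can quantum automata of one fixed size separate every two distinct words with bounded error? Belovs, Montoya and Yakary{\i}lmaz (2016) conjectured that two states are enough, even with no error. We show that no fixed number of states is enough, even if the letters act by arbitrary quantum channels. More precisely, for every $k\ge2$ the best difference of acceptance probabilities that $k$-state automata can guarantee on two distinct words of length $n$ is $n^{-\Theta(1)}$. The reason is algebraic: for every compact semialgebraic semigroup of matrices there are two distinct words, of length polynomial in $1/\eps$, whose values differ by at most $\eps$ under every substitution. For compact Lie groups this is an inverse-free version of Thom's theorem on almost laws. In contrast with that theorem, polynomial length is necessary.
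\end{abstract}

\section{Introduction}

Deterministic automata of a fixed size cannot distinguish all pairs of words, simply because there are finitely many such automata and infinitely many words. For quantum automata this argument disappears. There is a continuum of them in each dimension, and a single qubit can send all words to different states. These states may be too close for a measurement to tell them apart. However, the two words are known in advance, so one may hope to tune the automaton until their states are far from each other. We prove that in every fixed dimension there are words for which no tuning helps. Let us first fix the terminology.

A \emph{word} is a finite string of letters, by default over the alphabet $\{x,y\}$; its length is $|w|$. Words contain no inverses, and elements of a free group are called \emph{group words}. We use the general model of one-way quantum finite automaton (qfa), which includes unitary and probabilistic automata \cite{AY}. A $k$-state qfa $\cA$ consists of a $k\times k$ density matrix $\sigma$, a channel (a completely positive trace-preserving map) for each letter, and a matrix $E$ with $0\le E\le1$. It accepts $w$ with probability $\cA(w)=\tr(E\sigma_w)$, where $\sigma_w$ is obtained from $\sigma$ by applying the channels of the letters of $w$ in turn. End-markers can be absorbed into $\sigma$ and $E$. Put
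$$
\Gap_k(n)=\min_{u\ne v\in\{x,y\}^n}\ \max_{\cA}\ |\cA(u)-\cA(v)|,
$$
the maximum being over all $k$-state qfa's. If $k$ states suffice to separate all pairs of words with error at most $\frac12-\beta$, then $\Gap_k(n)\ge2\beta$ for all $n$.

For a tuple $p$ of matrices, one for each letter, $w(p)$ is the value of $w$ at $p$; we omit $p$ when it is clear. The norm of a matrix is its operator norm, and the norm of a tuple is the largest norm of an entry. An \emph{$\eps$-identity} on a set $P$ of pairs of matrices is a pair $(u,v)$ of \emph{distinct words of equal length} such that $\|u(p)-v(p)\|\le\eps$ for all $p\in P$. We say that $P$ has \emph{short almost identities} if there is $C$ such that, for every $\eps\in(0,\frac12]$, it has an $\eps$-identity of length at most $\eps^{-C}$. For a semigroup $S$ these terms refer to $P=S^2$.

Choose an orthonormal basis in the space of Hermitian $k\times k$ matrices. The channels then become real $k^2\times k^2$ matrices acting on row vectors, and they form a semigroup $Q_k$. It is compact and semialgebraic, because complete positivity means that the Choi matrix is positive semidefinite. Almost identities are related to separation as follows.

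\begin{fact}\label{f:gap}
If $Q_k$ has an $\eps$-identity of length at most $n$, then $\Gap_k(n)\le\sqrt k\,\eps$.
\end{fact}

Indeed, pad both words to length $n$ by a common prefix, which only changes $\sigma$, and note that the Hilbert--Schmidt norms of $\sigma$ and $E$ are at most $1$ and $\sqrt k$.

The separation problem for deterministic automata goes back to Goral\v{c}\'{\i}k and Koubek \cite{GK}; see \cite{DESW} for its variants, \cite{Chase,Quarter} for upper bounds, and \cite{BKSS,XR} for lower bounds. Belovs, Montoya and Yakary{\i}lmaz \cite{BMY16,BMY17} asked how many states are needed in the quantum case. They showed that two states suffice in the nondeterministic mode, and conjectured that two states suffice with zero error. Chen and Wu \cite{CW} recently verified this for several classes of pairs. We address the weakest statement of this kind: that \emph{some} constant number of states suffices, with \emph{some} bounded error, in the general model. We know of no earlier lower bound for this problem that grows with the length of the words. We prove that $\Gap_k(n)=n^{-\Theta(1)}$ for each fixed $k\ge2$, so the statement is false for every $k$.

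The closest algebraic result is due to Thom \cite{Thom}: for every $k$ and $\eps$ there is a nontrivial group word whose values on $U(k)$ are all within $\eps$ of $1$. Such \emph{almost laws} can have length polylogarithmic in $1/\eps$; see \cite{Elk,Yeh} for the best exponents. As pointed out in \cite{BMY16}, this does not decide the separation problem. Almost laws are obtained by iterating commutators, whereas $uv^{-1}$ never lies in the second derived subgroup of the free group if $u,v$ are distinct words. We show that every compact Lie group nevertheless has almost laws of the form $uv^{-1}$, and that their length is polynomial in $1/\eps$.

Our starting point is the work of Bulatov, Karpova, Shur and Startsev \cite{BKSS} on identities in finite semigroups. Their key observation is that $xy$ and $yx$ are conjugate in a group, so they become trivial in the same cases. One can then cover all substitutions by a few cases and give each case a block that makes the two sides coincide \cite[Proposition~15]{BKSS}. In a transformation semigroup they add a dichotomy: a block either acts as a permutation or loses rank \cite[Theorem~8]{BKSS}. We use both ideas. In a compact Lie group a word cannot be expected to be exactly trivial on an open set. But if a word is nearly trivial, then so are all its cyclic shifts, and a suitable product of these shifts is closer to $1$. The main new difficulty is to keep the number of cases bounded.

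Section~\ref{s:semi} contains the results on matrix semigroups and on $\Gap_k$, and reduces them to the case of groups. Section~\ref{s:grou} deals with compact groups.

\section{Almost Identities in Matrix Semigroups}\label{s:semi}

We begin with the easy bound, which shows what can be achieved with one qubit. It rests on a first-order expansion at commuting matrices, as in \cite{CW}.

\begin{proposition}\label{p:lower}
For any distinct $u,v\in\{x,y\}^n$ there is a unitary two-state qfa $\cA$ with $|\cA(u)-\cA(v)|\ge\frac1{2n}$.
\end{proposition}

\begin{proof}
Pure states of a qubit are unit vectors $\xi\in\R^3=\mathbb C\times\R$, unitary channels are rotations, and the measurement in a direction $\zeta$ accepts with probability $(1+\langle\zeta,\xi\rangle)/2$. Start at $(0,1)$. Let $x$ multiply the first coordinate by $\omega$, where $|\omega|=1$. Let $y$ rotate by an angle $t$ about the imaginary axis of $\mathbb C$ and then act as $x$. At $t=0$, the derivative in $t$ of the state reached on a word $w$ of length $n$ is $\pm(\sum\omega^{n-j+1},0)$, the sum being over the positions $j$ of $y$ in $w$. The difference of these sums for $u$ and $v$ is a nonzero polynomial with integer coefficients. By Parseval's identity its modulus is at least $1$ for some $\omega$. For a suitable $\zeta$, then, $\cA(u)-\cA(v)$ is a trigonometric polynomial in $t$ of degree at most $n$ whose derivative at $0$ is at least $\frac12$. Bernstein's inequality gives the result.
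\end{proof}

\begin{theorem}\label{t:semi}
Every compact semialgebraic semigroup of real matrices has short almost identities.
\end{theorem}

\begin{corollary}\label{c:gap}
For every $k\ge2$ there is $c_k>0$ such that $\frac1{2n}\le\Gap_k(n)\le n^{-c_k}$ for all sufficiently large $n$. In particular, the number of states needed to separate all pairs of words of length $n$ with any fixed error less than $\frac12$ tends to infinity with $n$.
\end{corollary}

The corollary follows from Proposition~\ref{p:lower}, Fact~\ref{f:gap}, and the theorem applied to $Q_k$. To prove the theorem we need {\L}ojasiewicz's inequality \cite[Corollary~2.6.7]{BCR} in the following form. The distance to the empty set is infinite.

\begin{fact}\label{f:loj}
Let $f$ be a continuous semialgebraic function on a compact semialgebraic set $A$, and let $Z\subseteq A$ be a closed semialgebraic set containing all zeros of $f$. There is $C$ such that $\dist(p,Z)\ge\delta$ implies $|f(p)|\ge\delta^C$, for all $p\in A$ and $\delta\in(0,\frac12]$.
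\end{fact}

Let $S$ be a compact semialgebraic semigroup of real $d\times d$ matrices. We may assume that $1\in S$. Let $B\ge1$ bound the norms of its elements. Replacing the letters one at a time, we get, for tuples $p,q$ over $S$,
\begin{equation}\label{e:lip}
\|w(p)-w(q)\|\le B^2|w|\,\|p-q\|.
\end{equation}
All eigenvalues of elements of $S$ have modulus at most $1$. For $0\le r\le d$, let $Z_r$ be the set of $p\in S^2$ such that, for every word $w$, the matrix $w(p)$ has at least $r$ eigenvalues of modulus $1$, counted with multiplicity. Thus $Z_0=S^2$. Away from $Z_r$, one short word makes the rank nearly less than $r$. We measure this by the exterior power $\Lambda^r$.

\begin{proposition}\label{p:rank}
Let $1\le r\le d$. The set $Z_r$ is closed and semialgebraic. For every $\delta\in(0,\frac12]$ there is a word $z$, of length polynomial in $1/\delta$, such that $\|\Lambda^rz(p)\|\le\delta$ whenever $p\in S^2$ and $\dist(p,Z_r)\ge\delta$.
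\end{proposition}

\begin{proof}
For $p=(x,y)$ put $A_p=\frac12(\Lambda^rx\otimes\Lambda^rx+\Lambda^ry\otimes\Lambda^ry)$. Then $A_p^\ell$ is the average of $\Lambda^rw\otimes\Lambda^rw$ over the words of length $\ell$. Let $\iota=\sum e_i\otimes e_i$ for an orthonormal basis $(e_i)$ of $\Lambda^r\R^d$. The number $\langle\iota,A_p^\ell\iota\rangle$ is the average squared Hilbert--Schmidt norm of $\Lambda^rw$.

If $p\in Z_r$, this number is at least $1$ for all $\ell$, so $A_p$ has spectral radius at least $1$. If $p\notin Z_r$, then some $\Lambda^rw$ has spectral radius less than $1$. Hence for every $\eta>0$ there is a word $w_0$ with $\|\Lambda^rw_0\|\le\eta$. Every word $w$ with the factor $w_0$ satisfies $\|\Lambda^rw\|\le B^{2r}\eta$, and the proportion of such words among those of length $\ell$ tends to $1$. So $A_p^\ell\to0$, and the spectral radius of $A_p$ is less than $1$. This description of $Z_r$ proves the first claim.

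The polynomial $\det(1-A_p)$ has no zeros outside $Z_r$. Let $\dist(p,Z_r)\ge\delta$. By Fact~\ref{f:loj} and Cramer's rule, the sum
$$
\sum_{\ell\ge0}\langle\iota,A_p^\ell\iota\rangle=\langle\iota,(1-A_p)^{-1}\iota\rangle
$$
is bounded by a polynomial in $1/\delta$, uniformly in $p$. Its terms are nonnegative, so there is a word $z_p$ of polynomial length with $\|\Lambda^rz_p(p)\|\le\delta/(2B^{2r})$. By \eqref{e:lip} we have $\|\Lambda^rz_p\|\le\delta/B^{2r}$ on a ball around $p$ whose radius is a fixed power of $\delta$. Polynomially many such balls cover all the pairs in question. Let $z$ be the concatenation of the corresponding words $z_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:semi}]
We use the fact that the orthogonal group $O(d)$ has short almost identities; this is a case of Theorem~\ref{t:grou} below. Put $Z_{d+1}=\varnothing$. We show by downward induction on $r$ that $Z_r$ has short almost identities. Assume this for $Z_{r+1}$, and let $(f,g)$ be an $\eps$-identity of $O(d)$ whose length $\ell$ is polynomial in $1/\eps$.

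Let $T$ be the set of triples $(e,a,b)\in S^3$ with $(ea,eb)\in Z_r$, and let $T'$ consist of those triples in $T$ for which $e$ has rank at most $r$. Both sets are compact and semialgebraic. We claim that
\begin{equation}\label{e:sandwich}
\|f(ea,eb)\,e-g(ea,eb)\,e\|\le B^3\eps\qquad\text{on }T'.
\end{equation}
For $r=0$ this is clear. Otherwise let $W$ be the column space of $e$. The matrices $ea$ and $eb$ map $\R^d$ into $W$, and each has $r$ eigenvalues of modulus $1$. Hence $\dim W=r$ and their restrictions to $W$ have determinant $\pm1$. The closed semigroup generated by these restrictions is thus a compact subsemigroup of $GL(W)$, and so a group. Its elements have norm at most $B$. Averaging gives an invariant Euclidean norm on $W$ within a factor $B$ of the original one. Since $O(r)\subseteq O(d)$, the restriction of $f(ea,eb)-g(ea,eb)$ to $W$ has norm at most $B^2\eps$. This proves \eqref{e:sandwich}.

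Put $\eta=\eps/\ell$ and take an $\eta$-identity $(u,v)$ on $Z_{r+1}$ of polynomial length. Let
$$
K=\{p\in Z_r:\ \|u(p)-v(p)\|\ge2\eta\}.
$$
By \eqref{e:lip}, all points of $K$ are at distance at least $\eta/(2B^2|u|)$ from $Z_{r+1}$. By Fact~\ref{f:loj} there is a constant $C$ such that every triple of $T$ with $\|\Lambda^{r+1}e\|<\eta^C$ is within $\eta$ of $T'$. Proposition~\ref{p:rank} gives a word $z$ of polynomial length with $\|\Lambda^{r+1}z\|<\eta^C$ on $K$; for $r=d$ take the empty word. Consider the words
$$
U=f(zu,zv)\,z,\qquad V=g(zu,zv)\,z.
$$
They have the same polynomial length. They are distinct, because $f\ne g$ and $zu,zv$ are distinct words of equal length.

If $p\in K$, the triple $(z(p),u(p),v(p))$ lies in $T$ and is within $\eta$ of $T'$. So \eqref{e:lip} and \eqref{e:sandwich} give $\|U-V\|\le B^3\eps+2B^2(2\ell+1)\eta\le7B^3\eps$. If $p\in Z_r\setminus K$, then $\|zu-zv\|\le2B\eta$. In this case both $f(zu,zv)$ and $g(zu,zv)$ are within $2B^3\eps$ of $(zu)^\ell$, whence $\|U-V\|\le4B^4\eps$. Thus $(U,V)$ is a $7B^4\eps$-identity on $Z_r$, which completes the induction.
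\end{proof}

\section{Almost Identities in Compact Groups}\label{s:grou}

We view a compact Lie group as a group of orthogonal matrices. Continuous homomorphisms of such groups are Lipschitz, so having short almost identities does not depend on the choice of a faithful representation. Recall also that compact matrix groups are real algebraic sets. Inequality \eqref{e:lip} now holds with $B=1$.

\begin{theorem}\label{t:grou}
Every compact Lie group has short almost identities.
\end{theorem}

\begin{corollary}
If the identity component of a compact Lie group is not abelian, then the least length of its $\eps$-identity is $\eps^{-\Theta(1)}$ as $\eps\to0$.
\end{corollary}

Indeed, such a group contains $SU(2)$ or $SO(3)$, so the lower bound follows from Proposition~\ref{p:lower}. The proof of the theorem starts with a reduction to simple groups.

\begin{proposition}\label{p:reduce}
A compact Lie group $G$ has short almost identities in each of the following cases: (i) $G=G_1\times G_2$ and both factors have them; (ii) the identity component of $G$ has them; (iii) the quotient of $G$ by its center has them.
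\end{proposition}

\begin{proof}
(i) Take an $\eps$-identity $(f,g)$ of $G_1$, of length $\ell$, and an $(\eps/\ell)$-identity $(u,v)$ of $G_2$. Then $(f(u,v),g(u,v))$ is an $\eps$-identity in both factors. (ii) Substitute $x^m,y^m$ for $x,y$, where $m$ is the number of components. (iii) If $(u,v)$ is an $\eps$-identity of the quotient, then in $G$ the value of $u$ is within $O(\eps)$ of the value of $v$ times a central element. So $(uv,vu)$ is an $O(\eps)$-identity of $G$.
\end{proof}

From now on, $G$ is a compact connected simple Lie group with trivial center, $\fg$ is its Lie algebra, and $d=\dim\fg$. We equip $\fg$ with the norm $|X|^2=-\tr(\ad X)^2$ and identify $G$ with its adjoint image in $SO(\fg)$. Thus $G$ acts irreducibly on $\fg$, and
$$
\exp X=e^{\ad X},\qquad g(\exp X)g^{-1}=\exp(gX),\qquad\|\ad X\|\le|X|.
$$
If $|X|\le1$, then $\exp X$ fixes exactly the vectors commuting with $X$. We write $\log$ for the inverse of $\exp$ near $1$.

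A tuple of elements of $G$ is \emph{moving} if its entries have no common nonzero fixed vector in $\fg$. This is an open condition. Let $\Omega\subset G^2$ be the set of pairs generating a dense subgroup; all of them are moving. It is known that $\Omega$ is open and has full Haar measure \cite{Auer,Field}.

Near a moving tuple, words can imitate inverses. Cancelling a small error by multiplying its conjugates is a technique from inverse-free quantum compilation \cite{SCHL,BO,BG}. Here the conjugates are supplied by the passage from $xy$ to $yx$.

\begin{proposition}\label{p:local}
Every moving tuple $p_0\in G^m$ has a closed neighborhood on which the inverse of any word in $m$ letters is a uniform limit of words.
\end{proposition}

\begin{proof}
The closure $H$ of the set of values $w(p_0)$ is a compact subsemigroup of $G$, and hence a group. The Haar average of its elements is the projection onto its fixed vectors, which is $0$. So a finite combination of elements of $H$ with positive coefficients vanishes. After a translation we may assume that one of these elements is $1$. By Dirichlet's theorem on simultaneous approximation, a multiple of the vector of coefficients is as close as we wish to a vector of positive integers. Allowing repetitions, we obtain $g_1=1,g_2,\ldots,g_r\in H$ with $\|g_1+\cdots+g_r\|<\frac14$.

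Any word can be extended on the right so that its value at $p_0$ approximates a given element of $H$. Hence there are words $h_1,\ldots,h_r$, each a prefix of the next, such that $h_1$ is empty and
\begin{equation}\label{e:design}
\|h_1^{-1}+\cdots+h_r^{-1}\|<\tfrac14
\end{equation}
at $p_0$. Choose $\rho>0$ so small that
\begin{equation}\label{e:linear}
\Big|\log(\exp X_1\cdots\exp X_r)-\sum_iX_i\Big|\le\tfrac14\max_i|X_i|\qquad\text{if }\max_i|X_i|\le\rho.
\end{equation}
Extend $h_r$ to a word $e_0$ that contains all letters and satisfies $|\log e_0|<\rho$ at $p_0$. Fix a closed neighborhood of $p_0$ on which this inequality and \eqref{e:design} hold.

Given a word $e_j$ with the prefix $e_0$, write $e_j=h_it_i$ for $i=1,\ldots,r$, and put
$$
e_{j+1}=(t_1h_1)(t_2h_2)\cdots(t_rh_r).
$$
This word begins with $e_j$. If $e_j=\exp X$ with $|X|\le\rho$, then $t_ih_i=h_i^{-1}e_jh_i=\exp(h_i^{-1}X)$. So \eqref{e:design} and \eqref{e:linear} give $|\log e_{j+1}|\le|X|/2$. Therefore $e_j\to1$ uniformly on our neighborhood. Finally, for a letter $a$ write $e_j=waw'$. The cyclic shift $aw'w$ is as close to $1$ as $e_j$, so $w'w$ approximates $a^{-1}$. Inverses of words are products of inverses of letters.
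\end{proof}

Next we combine the local cases. The recursion below has the shape of Mal'cev's nilpotent identities \cite{Mal}. Xu and Regan \cite{XR} used it, with exact inverses, to extend the two-case argument of \cite{BKSS} to any number of cases in a symmetric group.

\begin{proposition}\label{p:combine}
For every compact set $\cC\subset G^m$ of moving tuples there is $N\ge1$ with the following property. For any words $u,v$ in $m$ letters and any $\lambda>0$ there are words $U,V$ such that
\begin{itemize}
\item[(i)] $U$ begins with $u$, $V$ begins with $v$, and each letter occurs equally often in $U$ and $V$;
\item[(ii)] $\|U-V\|\le2^N\|u-v\|$ at every point of $G^m$;
\item[(iii)] $\|U-V\|\le\lambda\|u-v\|$ at every point of $\cC$.
\end{itemize}
\end{proposition}

\begin{proof}
Cover $\cC$ by $N$ neighborhoods from Proposition~\ref{p:local}. Starting with $(u,v)$, perform $N$ steps of the form $(u,v)\mapsto(uzv,vzu)$. At the $i$th step choose the word $z$ so that $\|uz-1\|\le2^{-N}\lambda$ on the $i$th neighborhood, where $u$ is the current word. Then (i) holds. The equalities
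\begin{align*}
uzv-vzu&=(u-v)zv-vz(u-v),\\
(uzv-vzu)z&=(uz-1)(vz-uz)-(vz-uz)(uz-1)
\end{align*}
show that a step multiplies $\|u-v\|$ by at most $2$, and also by at most $2\|uz-1\|$. This gives (ii) and (iii).
\end{proof}

Applying Proposition~\ref{p:combine} to ever larger compact subsets of $\Omega$ is not enough. The factor $2^N$ may grow with the set and destroy what is known about the pairs outside it. Our aim is to make $N$ independent of the set. To this end we replace the pair $(x,y)$ by a tuple of words whose values stay in one fixed compact set of moving tuples. We find such a tuple among group words, and remove the inverses by Ore's method of common denominators, which we treat first.

\begin{proposition}\label{p:ore}
Let $K\subset\Omega$ be compact, let $f_1,\ldots,f_r$ be group words, and let $\eta>0$. There are words $g_0,\ldots,g_r$ such that $\|g_ig_0^{-1}-f_i\|\le\eta$ on $K$ for $i=1,\ldots,r$.
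\end{proposition}

\begin{proof}
Call a group word $f$ \emph{removable} if for every word $a$ and every $\eta>0$ there are words $b,c$ with $\|fab-c\|\le\eta$ on $K$. Letters are removable. Proposition~\ref{p:combine}, applied to $\cC=K$, $u=a$ and $v=x$, gives words $ab$ and $xc$ that are arbitrarily close on $K$. So $x^{-1}$ is removable, and so is $y^{-1}$. If $f'ab$ is close to $c$ and $fcb'$ is close to $c'$, then $ff'abb'$ is close to $c'$. Hence all group words are removable.

Start with the empty word $g_0$. For $i=1,\ldots,r$ extend it on the right so that $f_ig_0$ is within $\eta$ of a word on $K$. Later extensions preserve this property.
\end{proof}

The next statement is proved in the manner of the Stone--Weierstrass theorem. Call $(Y_1,\ldots,Y_{3d})\in\fg^{3d}$ a \emph{frame} if $\sum_i\langle Y_i,\xi\rangle^2=|\xi|^2$ for all $\xi\in\fg$. The vectors of a frame span $\fg$ and have norm at most $1$, and the set of frames is compact.

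\begin{proposition}\label{p:frame}
For every compact $K\subset\Omega$ there are continuous maps $Y_1,\ldots,Y_{3d}:K\to\fg$ that form a frame at each point and such that each $\exp Y_i$ is a uniform limit of group words on $K$.
\end{proposition}

\begin{proof}
Let $\cW$ be the group of all uniform limits of group words on $K$.

\emph{Step 1: for every small $\rho>0$ there are group words $w_1,\ldots,w_m$ such that $|\log w_i|\le\rho$ on $G^2$ and the vectors $\log w_i(p)$ span $\fg$ for each $p\in K$.}
By Thom's theorem \cite[Corollary~1.2]{Thom}, stated in the introduction, there is a nontrivial group word $w$ with $|\log w|\le\rho$ on $G^2$. It is not identically $1$, because $G$ contains a free group of rank two. The set of values of $\log w$ is $G$-invariant, so it spans $\fg$. For $p\in K$, the pairs $(f(p),f'(p))$, where $f,f'$ are group words, are dense in $G^2$. Hence the logarithms of some $d$ group words of the form $w(f,f')$ are a basis of $\fg$ at $p$ and nearby. Now use the compactness of $K$.

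\emph{Step 2: there is a finite sum $T=\sum_js_jh_j$, with signs $s_j=\pm1$ and group words $h_j$, such that $\|1-2T\|\le\frac14$ on $K$.}
Apply Step 1 with $\rho\le\frac12$. The operators $D_i=2-w_i-w_i^{-1}=(1-w_i)^{\mathsf T}(1-w_i)$ are positive semidefinite and have norm at most $\frac14$. On $K$ their common kernel is the center of $\fg$, which is $0$. So for large $\ell$ the spectrum of $D=\sum_iD_i^\ell$ stays in a compact subset of $(0,1)$ on $K$. Define $T$ by $1-2T=(1-2D)^j$ with $j$ large. It is a polynomial in $D$ with integer coefficients, as required.

\emph{Step 3: there is $\rho>0$ such that, if $X:K\to\fg$ is continuous, $|X|\le\rho$ and $\exp X\in\cW$, then $\exp(tX)\in\cW$ for all real $t$.}
For $p\in K$ and small $X,Y\in\fg$ put
$$
\Phi_p(X,Y)=\log\Big(\Big[\prod_jh_j(p)\big(\exp X\exp(-2Y)\big)^{s_j}h_j(p)^{-1}\Big]\exp Y\Big).
$$
Then $\Phi_p(X,X/2)=X/2$, and the derivative of $\Phi_p$ in $Y$ at $(0,0)$ is $1-2T(p)$. Choose $\rho$ so that this derivative has norm at most $\frac12$ for all $|X|,|Y|\le\rho$ and $p\in K$. Given a map $X$ as above, define maps $Y^{(0)}=0$ and $Y^{(i+1)}(p)=\Phi_p(X(p),Y^{(i)}(p))$. By induction, $|Y^{(i)}-X/2|\le2^{-i-1}\rho$ and $\exp Y^{(i)}\in\cW$. Hence $\exp(X/2)\in\cW$. Repeating the argument gives the claim for dyadic $t$, and then for all $t$.

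\emph{Step 4: multiplication by inner products.}
Let $\cL$ be the set of continuous maps $X:K\to\fg$ with $\exp(tX)\in\cW$ for all real $t$. It is uniformly closed, and it is a real vector space by the Lie product formula. Let $\cM$ be the closed real algebra of continuous maps $M:K\to\operatorname{End}(\fg)$ such that $M\cL\subseteq\cL$. It contains $\cW$. Therefore it contains $\ad X=\lim_{t\to0}(\exp(tX)-1)/t$ for every $X\in\cL$.

For $(x,y)\in K$ consider the map $M\mapsto\frac13(M+xMx^{-1}+yMy^{-1})$ on symmetric operators with the Hilbert--Schmidt norm. Its restriction to traceless operators has norm less than $1$. Indeed, otherwise a nonzero traceless symmetric operator would commute with $x$ and $y$, and hence with $G$, contrary to irreducibility. By compactness the bound is uniform on $K$. Iterating this map, we see that $\cM$ contains the scalar function $\tr M$ for every symmetric $M\in\cM$. Taking $M=-(\ad X)^2$ and polarizing, we get $\langle X,X'\rangle\in\cM$ for all $X,X'\in\cL$.

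\emph{Step 5: the frame.}
By Steps 1 and 3 there are smooth maps $X_1,\ldots,X_m:G^2\to\fg$ whose restrictions to $K$ lie in $\cL$ and span $\fg$ at each point. We replace them by $3d$ linear combinations. Consider the triples $(p,\xi,R)$, where $p\in G^2$, $\xi\in\fg$ is a unit vector, $R$ is a real $3d\times m$ matrix, and the column $(\langle X_j(p),\xi\rangle)_j$ is nonzero and annihilated by $R$. They form a manifold of dimension
$$
2d+(d-1)+(3dm-3d)<3dm.
$$
By Sard's theorem some matrix $R$ occurs in no triple. For this $R$, the maps $X_i'=\sum_jR_{ij}X_j\in\cL$, $i=1,\ldots,3d$, span $\fg$ at each point of $K$. So the operator $F\xi=\sum_i\langle X_i',\xi\rangle X_i'$ is positive definite on $K$. By Step 4 we have $F\in\cM$, and polynomial approximation gives $F^{-1/2}\in\cM$. The maps $Y_i=F^{-1/2}X_i'$ lie in $\cL$ and form a frame at each point.
\end{proof}

We can now prove the uniform version of Proposition~\ref{p:combine}.

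\begin{proposition}\label{p:block}
There is $N\ge1$, depending only on $G$, with the following property. For every compact $K\subset\Omega$ and every $\lambda>0$ there are words $U,V$ over $\{x,y,s,t\}$ such that
\begin{itemize}
\item[(i)] $U$ begins with $s$, $V$ begins with $t$, and each letter occurs equally often in $U$ and $V$;
\item[(ii)] $\|U-V\|\le2^N\|s-t\|$ for all $x,y,s,t\in G$;
\item[(iii)] $\|U-V\|\le\lambda\|s-t\|$ for all $(x,y)\in K$ and $s,t\in G$.
\end{itemize}
\end{proposition}

\begin{proof}
The tuples $(\exp Y_i)_i$ coming from frames are moving and form a compact set. Fix $\eta>0$ such that the closed $\eta$-neighborhood $\cC_0$ of this set in $G^{3d}$ consists of moving tuples. Let $\cC$ be the set of tuples $(g_0,\ldots,g_{3d},s,t)\in G^{3d+3}$ with $(g_1g_0^{-1},\ldots,g_{3d}g_0^{-1})\in\cC_0$. It is a compact set of moving tuples and depends only on $G$. Let $N$ be the number given for $\cC$ by Proposition~\ref{p:combine}.

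Given $\lambda$, apply that proposition to $u=s$ and $v=t$. Given $K$, Propositions~\ref{p:frame} and~\ref{p:ore} provide words $g_0,\ldots,g_{3d}$ over $\{x,y\}$ such that $(g_ig_0^{-1})_{i\ge1}\in\cC_0$ on $K$. It remains to substitute these words for the letters $g_0,\ldots,g_{3d}$.
\end{proof}

The length of the words in Proposition~\ref{p:block} depends on $K$ in an uncontrolled way. To obtain short identities we use one fixed $K$ and hit it with random words, in the spirit of Kozma and Thom \cite{KT}. For a probability measure $\mu$ on $G$ and an orthogonal representation $\pi$, write $\pi(\mu)=\int\pi\,d\mu$.

\begin{proposition}\label{p:random}
(i) There are proper closed subgroups $H_1,\ldots,H_r$ of $G$ such that every proper closed subgroup is conjugate into one of them.

(ii) There is a finite-dimensional orthogonal representation $\pi$ of $G$ such that a closed subgroup is proper if and only if it fixes a nonzero vector of $\pi$.

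(iii) For this $\pi$ and every $\theta>0$ there are an integer $j\ge1$ and a compact set $K\subset\Omega$ with the following property. If $\|\pi(\mu)\|\le\frac12$, then two independent samples from the convolution power $\mu^{*j}$ form a pair in $K$ with probability at least $1-\theta$.
\end{proposition}

\begin{proof}
(i) The closed subgroups of $G$ form a compact space in the Hausdorff metric. The point $G$ is isolated in it, since a subgroup close to $G$ contains a pair from the nonempty open set $\Omega$. By a theorem of Montgomery and Zippin \cite{MZ}, all closed subgroups sufficiently close to a closed subgroup $H$ are conjugate into $H$. So (i) follows by compactness.

(ii) By the Peter--Weyl theorem for $G/H_i$, each $H_i$ fixes a nonzero vector in some nontrivial irreducible representation of $G$. Take the direct sum of these representations.

(iii) The probability measures with $\|\pi(\mu)\|\le\frac12$ form a weakly compact set. By (ii), none of them is supported on a left coset of a proper closed subgroup. Let $\tau$ be a nontrivial irreducible representation. If $|\tau(\mu)\xi|=|\xi|\ne0$, then $\tau(g)\xi$ is constant on the support of $\mu$, which therefore lies in a left coset of the stabilizer of $\xi$. Hence $\|\tau(\mu)\|<1$, and by compactness this holds uniformly in $\mu$. By the Peter--Weyl theorem, the integral of any continuous function $\varphi$ on $G^2$ against $\mu^{*j}\otimes\mu^{*j}$ tends to its Haar integral, uniformly in $\mu$. Choose $\varphi:G^2\to[0,1]$ with compact support $K\subset\Omega$ and Haar integral greater than $1-\theta$, and take $j$ large.
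\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:grou}]
We use induction on the dimension; the trivial group satisfies $x=y$. A compact connected Lie group modulo its center is a direct product of simple groups with trivial center. So by Proposition~\ref{p:reduce} it is enough to consider our group $G$, assuming the theorem for all groups of smaller dimension.

Put $Z=G^2\setminus\Omega$. The groups $H_i$ from Proposition~\ref{p:random} have smaller dimension than $G$, so their direct product has short almost identities. Every pair in $Z$ is conjugate to a pair in some $H_i$. Hence $Z$ has short almost identities. Let $\eps$ be small, let $(u_0,v_0)$ be an $\eps$-identity on $Z$ of length at most $\eps^{-C_1}$, and put
$$
D=\{p\in G^2:\ \|u_0(p)-v_0(p)\|\ge2\eps\}.
$$
By \eqref{e:lip}, the points of $D$ are at distance at least $\eps^{C_1+1}/2$ from $Z$. The continuous semialgebraic function
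$$
\gamma(x,y)=1-\big\|\tfrac13\big(1+\pi(x)+\pi(y)\big)\big\|
$$
is nonnegative and vanishes exactly on $Z$, by Proposition~\ref{p:random}(ii). So Fact~\ref{f:loj} gives $\gamma\ge\eps^{C_2}$ on $D$, where $C_2>0$ depends only on $G$. Put $\ell=\lceil\eps^{-C_2}\rceil$. A \emph{random step} is the letter $x$, the letter $y$, or the empty word, with equal probabilities. For $p\in D$, the distribution $\mu_p$ of the value at $p$ of $\ell$ independent random steps satisfies
$$
\|\pi(\mu_p)\|\le(1-\gamma(p))^\ell\le\tfrac12.
$$

We now fix the remaining constants, none of which depends on $\eps$. Take $N$ from Proposition~\ref{p:block}, put $C_3=2dC_2+1$, and define $\theta$ by $2\sqrt\theta=2^{-4N(C_3+1)}$. Take $j$ and $K$ from Proposition~\ref{p:random}(iii). Choose $\kappa>0$ such that the closed $\kappa$-neighborhood $K'$ of $K$ in $G^2$ lies in $\Omega$. Finally, take the words $U,V$ from Proposition~\ref{p:block} for $K'$ and $\lambda=2^{-N-2}$. Note that $N$ is chosen before $K$; this is where the uniformity in Proposition~\ref{p:block} is used.

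For small $\eps$ the number $M=\lfloor\log_2(1/\eps)/(2N)\rfloor$ is at least $\log_2(1/\eps)/(4N)$. Also, since $\dim G^2=2d$, the set $D$ contains a $\kappa/(j\ell)$-net of at most $\eps^{-C_3}$ points. Let $a_1,b_1,\ldots,a_M,b_M$ be independent words, each made of $j\ell$ random steps. For a point $p$ of the net, the probability that $(a_i(p),b_i(p))\notin K$ for at least half of the indices $i$ is at most
$$
2^M\theta^{M/2}=(2\sqrt\theta)^M\le\eps^{C_3+1}.
$$
So we can fix the words in such a way that this happens at no point of the net. By \eqref{e:lip}, for \emph{every} $p\in D$ at least half of the pairs $(a_i(p),b_i(p))$ then lie in $K'$. For $i=1,\ldots,M$ define
$$
u_i=U(a_i,b_i,u_{i-1},v_{i-1}),\qquad v_i=V(a_i,b_i,u_{i-1},v_{i-1}).
$$
The words $u_M,v_M$ have equal length and begin with $u_0,v_0$, respectively, so they are distinct. Their length is at most $|U|^M\max\{j\ell,|u_0|\}$, which is polynomial in $1/\eps$. By Proposition~\ref{p:block},
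\begin{align*}
\|u_M-v_M\|&\le2\,\lambda^{M/2}\,2^{NM/2}=2^{1-M}\le2\eps^{1/(4N)}&&\text{on }D,\\
\|u_M-v_M\|&\le2^{NM}\cdot2\eps\le2\eps^{1/2}&&\text{outside }D.
\end{align*}
Thus for every sufficiently small $\eps$ the group $G$ has a $2\eps^{1/(4N)}$-identity of length polynomial in $1/\eps$. Hence it has short almost identities.
\end{proof}

\section{Conclusion}

We have shown that a quantum memory of fixed dimension, like a finite classical one, cannot reliably separate all pairs of words. There are two asymptotic results:
\begin{itemize}
\item every compact semialgebraic matrix semigroup has $\eps$-identities of length polynomial in $1/\eps$, and this order of growth is necessary for compact Lie groups with a nonabelian identity component;
\item for every $k\ge2$, the gap that $k$-state quantum automata can guarantee on words of length $n$ is $n^{-\Theta(1)}$.
\end{itemize}
Our exponents come from compactness arguments. We do not know how $c_k$ in Corollary~\ref{c:gap} depends on $k$, and so we have no explicit rate at which the required number of states grows with $n$. Finding such a rate is the natural next task. It would also be interesting to know whether the best exponent $c_k$ tends to $0$ as $k$ grows, and whether the bound $\frac1{2n}$ has the right order for one qubit.

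\end{document}
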